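# A direct proof of the González–Lozano–Ruiz theorem on exotic simple $p$-local compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, Lozano and Ruiz constructed, for every odd prime $p$, simple $p$-local compact groups that come neither from compact Lie groups nor from $p$-compact groups. We give a short proof of their full theorem. Saturation and the list of normal subsystems are obtained directly from the axioms, and the linking systems are written down explicitly. Realization by a $p$-compact group is excluded by extracting a single $p$-th root.

## 1. Introduction

Let $p$ be an odd prime, and put
$$T=\Big\{(x_i)_{i\in\mathbb F_p}\in(\mathbb Z/p^\infty)^p \;:\; \textstyle\sum x_i=0\Big\}\cong(\mathbb Z/p^\infty)^{p-1}.$$
The symmetric group $\Sigma_p$ acts on $T$ by permuting coordinates. Fix a generator $\lambda$ of $\mathbb F_p^\times$, and let $\mu\in\mathbb Z_p$ be the $(p-1)$-st root of unity lifting it. Define three automorphisms of $T$:

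- $s$ is the permutation $i\mapsto i+1$;
- $\phi$ is the permutation $i\mapsto\lambda i$;
- $\psi$ is multiplication by $\mu$.

In the basis $e_i-e_{i+1}$ ($1\le i<p$), the matrix of $s$ is the companion matrix of $1+x+\dots+x^{p-1}$, called $B$ in [GLR]. Put
$$U=\langle s\rangle,\quad S=T\rtimes U,\quad \zeta=(\tfrac1p,\dots,\tfrac1p),\quad Z=\langle\zeta\rangle,\quad V=\langle s,\zeta\rangle\cong C_p\times C_p .$$
Since $\phi$ and $\psi$ normalize $U$, they also act on $S$. By Lemma 1 below, all elements of $S\smallsetminus T$ are conjugate under $\operatorname{Aut}(S)$, so our choice of $s$ loses no generality.

**Theorem** ([GLR, Theorem 1.1]). *There are $p$-local compact groups $(S,\mathcal F,\mathcal L)$ for $p\ge3$, and $(S,\widetilde{\mathcal F},\widetilde{\mathcal L})$ for $p\ge5$, with the following automorphism groups.*

| system | of $S$ | of $T$ | of $V$ |
|---|---|---|---|
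| $\mathcal F$, $p=3$ | $\langle\phi,\psi,\operatorname{Inn}S\rangle$ | $GL_2(\mathbb F_3)$ | $GL_2(\mathbb F_3)$ |
| $\mathcal F$, $p\ge5$ | $\langle\phi^2,\psi\phi^{-1},\operatorname{Inn}S\rangle$ | $A_p\rtimes C_{p-1}$ | $SL_2(\mathbb F_p)\rtimes C_{(p-1)/2}$ |
| $\widetilde{\mathcal F}$, $p\ge5$ | $\langle\phi,\psi,\operatorname{Inn}S\rangle$ | $\Sigma_p\times C_{p-1}$ | $GL_2(\mathbb F_p)$ |

*They have the following properties.*

(a) *None is realized by a compact Lie group or by a $p$-compact group.*

(b) *$\mathcal F$ has no proper nontrivial normal subsystem, so it is simple. For $p\ge5$, it is the only proper nontrivial normal subsystem of $\widetilde{\mathcal F}$.*

(c) *The spaces $|\mathcal L|^\wedge_p$ and $|\widetilde{\mathcal L}|^\wedge_p$ are simply connected.*

### Previous work

The proof in [GLR] develops three general tools: a saturation criterion, a theory of subsystems of index prime to $p$, and a comparison of centralizer fusion systems with mapping spaces. It also uses Alperin's fusion theorem, the hyperfocal subgroup theorem, a theorem of Ishiguro, and the existence theorem for linking systems [LL].

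Oliver and Ruiz [OR] later classified all simple fusion systems over infinite nonabelian discrete $p$-toral groups with an abelian subgroup of index $p$. They also determined which come from compact Lie groups or $p$-compact groups. Their treatment uses essential subgroups, general saturation theorems, and the Weyl groups and classification of $p$-compact groups. Broto, Levi and Oliver [BLO24] determined which of these systems are sequentially realizable, using the classification of finite simple groups.

### What is new

Our contribution is the proof, which uses none of the tools just listed and no result of [GLR] or [OR].

- Saturation is checked on three types of subgroups (§3).
- Normal subsystems are matched with normal subgroups of a finite group (§4).
- The linking system is given by a formula, from which (c) follows (§5).
- One short argument excludes $p$-compact groups for all three families (§7).

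Besides elementary group theory and a standard form of the saturation axioms, we use one fact about $p$-completion, stated in §5, and the basic facts about Lie groups and $p$-compact groups stated in §7.

Several ideas are borrowed. Adjoining $SL_2(\mathbb F_p)$ to the fusion system of a group at a self-centralizing subgroup goes back to [BLO03, §9]. Amalgams were used to build fusion and linking systems in [AC] and [R]. The idea of examining the centralizer of $Z$ in a $p$-compact group is from [GLR].

### Definitions

Write $c_g(x)=gxg^{-1}$. Let $\mathcal F$ be a fusion system over $S$, and let $P\le S$.

The subgroup $P$ is *fully automized* if $\operatorname{Aut}_S(P)$ has finite index prime to $p$ in $\operatorname{Aut}_{\mathcal F}(P)$. It is *receptive* if every $\mathcal F$-isomorphism $\alpha\colon Q\to P$ extends in $\mathcal F$ to
$$N_\alpha=\{g\in N_S(Q):\alpha c_g\alpha^{-1}\in\operatorname{Aut}_S(P)\}.$$
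We use the Roberts–Shpectorov form of the axioms [BLO14, Corollary 1.8]. Thus $\mathcal F$ is *saturated* if:

- every $\mathcal F$-conjugacy class of subgroups has a fully automized, receptive member;
- (*continuity*) a homomorphism $\bigcup P_n\to S$, where $P_1\le P_2\le\cdots$, lies in $\mathcal F$ whenever its restriction to each $P_n$ does.

A saturated subsystem $\mathcal E$ over $R\le S$ is *normal* if:

- $R$ is strongly closed in $\mathcal F$;
- (*invariance*) for $P\le Q\le R$, each $\gamma\in\operatorname{Hom}_{\mathcal F}(Q,S)$ conjugates $\operatorname{Hom}_{\mathcal E}(P,Q)$ onto $\operatorname{Hom}_{\mathcal E}(\gamma P,\gamma Q)$;
- each element of $\operatorname{Aut}_{\mathcal E}(R)$ extends to some $\alpha\in\operatorname{Aut}_{\mathcal F}(RC_S(R))$ with $[\alpha,C_S(R)]\le Z(R)$.

When $R=S$, the first and third conditions are automatic.

## 2. The subgroups of $S$

In the basis $(s,\zeta)$ of $V$ we have $\phi=\operatorname{diag}(\lambda,1)$ and $\psi=\operatorname{diag}(1,\lambda)$. So we may identify $\Delta=\langle\phi,\psi\rangle$ with the diagonal subgroup of $GL(V)$. The element $\delta=\psi\phi^{-1}$ generates $\Delta\cap SL(V)$.

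Call a finite group $W\le\operatorname{Aut}(T)$ *admissible* if
$$U\in\operatorname{Syl}_p(W)\qquad\text{and}\qquad N_W(U)=UD\ \text{ with }\ \delta\in D\le\Delta .$$
Every subgroup $H\le W$ containing $s$ and $\delta$ is then admissible too, with $D\cap H$ in place of $D$.

In §§2–5 we fix an admissible $W$ and put $G=T\rtimes W$. Thus $N_G(S)=SD$. Define
$$Z_k=\ker\big((1-s)^k\colon T\to T\big),\qquad Z_\infty=T,\qquad S_k=Z_kU\quad(0\le k\le\infty).$$

**Lemma 1.**

1. *For $0<i<p$, the coset $Ts^i$ is a single $T$-conjugacy class, and $C_T(s^i)=Z$. Hence $S_1=V=C_S(s)$, and $C_S(t)=T$ for $t\in T\smallsetminus Z$.*
2. *Every subgroup of $S$ not contained in $T$ is $T$-conjugate to some $S_k$. Each $S_k$ is $\Delta$-invariant. For $k<\infty$ we have $|S_k|=p^{k+1}$ and $N_S(S_k)=S_{k+1}$, and these finite groups have union $S$.*
3. *If $g\in G$ conjugates a subgroup $P\le S$ with $P\not\le T$ into $S$, then $g\in SD$. Moreover, $C_G(V)=V$ and $C_G(T)=T$.*

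*Proof.* (1) The kernel of $1-s^i$ consists of the constant vectors in $T$, so it is $Z$. On $T$ we have $\sum_{j=0}^{p-1}s^{ij}=0$, so $p=\sum_j(1-s^{ij})$ is a multiple of $1-s^i$. Since $pT=T$, the map $1-s^i$ is onto. Now use $ts^it^{-1}=((1-s^i)t)\,s^i$.

(2) Since $1-s$ is onto with kernel of order $p$, we have $|Z_k|=p^k$. Every $t\in T$ lies in a finite $U$-invariant subgroup, on which $1-s$ is nilpotent. So $T=\bigcup_{k<\infty}Z_k$.

If $t\in Z_k\smallsetminus Z_{k-1}$, then $t,(1-s)t,(1-s)^2t,\dots$ generate $Z_k$. Hence the $Z_k$ ($k\le\infty$) are the only $U$-invariant subgroups of $T$. They have distinct orders, so $\Delta$ preserves each of them.

A subgroup not contained in $T$ meets $Ts$. By (1) it is $T$-conjugate to a subgroup containing $s$, which must be some $S_k$. Finally, $t\in T$ normalizes $S_k$ exactly when $(1-s)t\in Z_k$.

(3) Such a $g$ normalizes $TP=S$, so $g\in SD$. The group $S$ acts trivially on $(S/T)\times Z$, while $D$ acts faithfully. So $C_G(V)=C_S(V)=V$. Since $W$ acts faithfully on $T$, we have $C_G(T)=T$. ∎

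In particular, $\operatorname{Aut}_S(V)\cong S_2/V$ has order $p$. It is the Sylow $p$-subgroup of $GL(V)$ whose fixed line is $Z$, and it lies in $SL(V)$.

## 3. The fusion system

Let $\mathcal F(W)$ be the fusion system over $S$ generated by conjugation in $G$ and by $SL(V)$. Its morphisms are the composites of restrictions of these maps. In §§3–5 we write $\mathcal F=\mathcal F(W)$ and
$$\Gamma=SL(V)\,D\le GL(V).$$
Call $P\le S$ *small* if it is $G$-conjugate to a subgroup of $V$, and *large* otherwise.

**Lemma 2.** *If $P$ is large, then $\operatorname{Hom}_{\mathcal F}(P,S)=\operatorname{Hom}_G(P,S)$. Also,*
$$\operatorname{Hom}_{\mathcal F}(V,S)=\{c_x\gamma: x\in S,\ \gamma\in\Gamma\}.$$

*Proof.* Conjugation in $G$ preserves largeness. So no restriction of an element of $SL(V)$ can occur in a composite starting at a large subgroup.

The set on the right lies in $\mathcal F$ and contains the inclusion. It remains to see that it is stable under composition with generators. If $c_g$ can follow $c_x\gamma$, then $gx\in SD$ by Lemma 1(3), and the composite has the required form. If an element of $SL(V)$ can follow $c_x\gamma$, then $c_x\in\operatorname{Aut}_S(V)$, and the composite lies in $\Gamma$. ∎

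By Lemmas 1 and 2, the $\mathcal F$-conjugates of $T$ and of $S_k$ ($k\ge1$) are just their $S$-conjugates, and
$$\operatorname{Aut}_{\mathcal F}(S)=\operatorname{Inn}(S)D,\qquad \operatorname{Aut}_{\mathcal F}(T)=W,\qquad \operatorname{Aut}_{\mathcal F}(V)=\Gamma. \tag{$*$}$$

**Proposition 3.** *$\mathcal F$ is saturated.*

*Proof.* All small subgroups of order $p$, including $S_0=U$, are $\mathcal F$-conjugate to $Z$. So every nontrivial subgroup is $\mathcal F$-conjugate to a subgroup $P$ of one of the following three types.

*Type 1: $P=S_k$ with $1\le k\le\infty$.* Since the conjugates of $P$ are $S$-conjugates, receptivity need only be checked for automorphisms $\alpha$ of $P$.

If $k\ge2$, then $\operatorname{Aut}_{\mathcal F}(P)=\operatorname{Aut}_S(P)D$. So $P$ is fully automized, and every $\alpha$ extends to $S$.

If $k=1$, then $P=V$, which is fully automized by the remark after Lemma 1. If $N_\alpha\ne V$, then $\alpha$ normalizes $\operatorname{Aut}_S(V)$, and so preserves $Z$. The stabilizer of $Z$ in $SL(V)$ is $\operatorname{Aut}_S(V)\langle\delta\rangle$, so its stabilizer in $\Gamma$ is $\operatorname{Aut}_S(V)D$. Hence $\alpha$ extends to $S$.

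*Type 2: $P=Z$.* This subgroup is fully automized because $|\operatorname{Aut}(Z)|=p-1$. For an $\mathcal F$-isomorphism $\alpha\colon Q\to Z$ we have $N_\alpha=C_S(Q)$. Every automorphism of $Z$ is the restriction of a power of $\delta\in\operatorname{Aut}_{\mathcal F}(S)$. So it suffices to find one morphism on $C_S(Q)$ that takes $Q$ to $Z$.

- If $Q=Z$, take the identity.
- If $Z\ne Q\le T$, then $C_S(Q)=T$. As $Q$ is small, an element of $W$ takes it to $V\cap T=Z$.
- If $Q\not\le T$, we may assume $Q=U$. Then $C_S(Q)=V$, and an element of $SL(V)$ takes $Q$ to $Z$.

*Type 3: $P\le T$ is large.* The class of $P$ is its $W$-orbit. Choose $P$ in this orbit so that either $U\le N_W(P)$ or $p\nmid|N_W(P)|$. Then $P$ is fully automized.

Let $\alpha=w|_Q\colon Q\to P$ be an isomorphism, with $w\in W$. If $N_\alpha=T$, then $w$ is the required extension. Otherwise $s\in N_\alpha$. Then $wsw^{-1}$ normalizes $P$, so $U\le N_W(P)$, and $wUw^{-1}\le U\,C_W(P)$ by the definition of $N_\alpha$. Sylow's theorem in $U\,C_W(P)$ gives $c\in C_W(P)$ such that $cw$ normalizes $U$. Conjugation by $cw$ extends $\alpha$ to $S$.

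*Continuity.* Suppose $\alpha\colon\bigcup P_n\to S$ restricts to a morphism of $\mathcal F$ on each $P_n$. We may assume that the union is infinite and that all $P_n$ are large. Then $\alpha|_{P_n}=c_{g_n}$ with $g_n\in G$. As a finite extension of $T$, the group $G$ satisfies the descending chain condition. So there is an $m$ with $C_G(P_n)=C_G(P_m)$ for all $n\ge m$. For these $n$, the element $g_n^{-1}g_m$ centralizes $P_m$ and hence $P_n$. Thus $\alpha=c_{g_m}$. ∎

## 4. Normal subsystems

**Proposition 4.** *The nontrivial normal subsystems of $\mathcal F(W)$ are exactly the systems $\mathcal F(H)$, where $H\trianglelefteq W$ contains $s$ and $\delta$.*

*Proof.* Let $H$ be such a subgroup. Then $\mathcal F(H)$ is saturated by Proposition 3. Conjugation by $D$ permutes its generators, and $W=DH$ by the Frattini argument. So every morphism of $\mathcal F$ has the form $c_d\beta$, with $d\in D$ and $\beta$ in $\mathcal F(H)$. Conjugation by either factor preserves $\mathcal F(H)$. This proves invariance, so $\mathcal F(H)$ is normal.

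Conversely, let $\mathcal E$ be a normal subsystem over $R\ne1$. If $R\le T$, then $R$ is some $Z_k$ and contains $\zeta$. This is impossible, since $\zeta$ is $\mathcal F$-conjugate to $s$. So $R$ meets the conjugacy class $Ts$, hence contains it, and $R=S$.

By invariance, $\operatorname{Aut}_{\mathcal E}(P)\trianglelefteq\operatorname{Aut}_{\mathcal F}(P)$ for all $P$. Hence $H=\operatorname{Aut}_{\mathcal E}(T)$ is a normal subgroup of $W$ containing $s$. Also $\operatorname{Aut}_{\mathcal E}(V)\ge SL(V)$, because $SL(V)$ is generated by its Sylow $p$-subgroups.

**Claim.** *Let $d\in D$. If $c_d|_T$ or $c_d|_V$ lies in $\mathcal E$, then so does $c_d|_S$.*

Let $P$ be $T$ or $S_k$ with $1\le k<\infty$, and suppose $c_d|_P$ lies in $\mathcal E$. All $\mathcal E$-conjugates of $P$ are $S$-conjugates, so $P$ is receptive in $\mathcal E$. Since $d$ normalizes $N_S(P)$, the map $c_d|_P$ extends in $\mathcal E$ to $N_S(P)$. This subgroup is large, so the extension is $c_g$ for some $g\in G$. Now $d^{-1}g\in C_G(P)\le P$ by Lemma 1(3), so $c_d|_{N_S(P)}$ lies in $\mathcal E$.

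For $P=T$ this proves the claim. Starting from $V$, it shows inductively that $c_d|_{S_k}$ lies in $\mathcal E$ for every finite $k$, and the claim follows by continuity.

Since $\delta|_V\in SL(V)$, the claim gives $\delta\in H$. It also gives $c_d|_S\in\mathcal E$ for all $d\in D\cap H$. By Lemma 1(3), $\mathcal F(H)$ is generated by these maps together with $\operatorname{Inn}(S)$, $H$ and $SL(V)$. So $\mathcal F(H)\subseteq\mathcal E$.

For the reverse inclusion, write any $\mathcal E$-isomorphism as $\beta_2^{-1}\beta_1$, where the $\beta_i$ are $\mathcal E$-isomorphisms onto a subgroup receptive in $\mathcal E$. If $\beta_i$ has source $P$, it extends in $\mathcal E$ to $PC_S(P)$, which contains $T$ or an $S$-conjugate of $V$. So it suffices to consider morphisms $\beta$ of $\mathcal E$ with source $T$ or $S_k$, $k\ge1$.

In the first case, $\beta\in H$. In the second, $\beta=c_xc_d\gamma$ with $x\in S$, $d\in D$ and $\gamma\in SL(V)$, where $\gamma$ is omitted if $k\ge2$. Then $c_d|_V$ lies in $\mathcal E$, so $d\in H$ by the claim. Hence $\beta$ lies in $\mathcal F(H)$. ∎

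## 5. The linking system

A subgroup is *$\mathcal F$-centric* if each of its $\mathcal F$-conjugates contains its own centralizer in $S$. Here these are $T$ and the conjugates of the $S_k$ with $k\ge1$.

A *centric linking system* [BLO07, Definition 4.1] is a category $\mathcal L$ on these objects, with a functor $\pi\colon\mathcal L\to\mathcal F$ and embeddings $P\le\operatorname{Aut}_{\mathcal L}(P)$, such that:

- (A) $\pi$ is the identity on objects, $Z(P)$ acts freely on $\operatorname{Mor}_{\mathcal L}(P,Q)$, and $\pi$ identifies the orbit set with $\operatorname{Hom}_{\mathcal F}(P,Q)$;
- (B) $\pi(g)=c_g$ for $g\in P$;
- (C) $x\circ g=\pi(x)(g)\circ x$ for $x\in\operatorname{Mor}_{\mathcal L}(P,Q)$ and $g\in P$.

A $p$-local compact group is a saturated fusion system together with a centric linking system.

Let $y=(i/p)_{i\in\mathbb F_p}$, which lies in $T$ because $p$ is odd. It has order $p$ and satisfies $(1-s)y=\zeta$, and $\Delta$ normalizes $\langle y\rangle$. Therefore
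$$K:=N_G(V)=S_2D=V\rtimes\langle y\rangle D .$$
Since $C_G(V)=V$, the action on $V$ embeds $\langle y\rangle D$ in $\Gamma$. This embeds $K$ in $M=V\rtimes\Gamma$. We work in the amalgamated product $G*_KM$, which contains both $G$ and $M$.

For a small centric subgroup $P=gVg^{-1}$, with $g\in G$, put $M_P=gMg^{-1}$. This does not depend on $g$, since $K\le M$. The group $M_P$ normalizes $P$ and contains $N_G(P)$, and $C_{M_P}(P)=P$. For large centric $P$, put $M_P=1$. Define
$$\operatorname{Mor}_{\mathcal L}(P,Q)=\{x\in G\,M_P: xPx^{-1}\le Q\},\qquad \pi(x)=c_x,$$
with composition given by multiplication.

**Proposition 5.** *$\mathcal L$ is a centric linking system for $\mathcal F$, and $|\mathcal L|^\wedge_p$ is simply connected.*

*Proof.* We first check that composition is defined. Let $gm\colon P\to Q$ and $g'm'\colon Q\to R$ be morphisms. If $Q$ is large, then $m'=1$. If $Q$ is small, then $Q=gPg^{-1}$. In both cases $g^{-1}m'g\in M_P$, so $g'm'gm\in GM_P$.

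Axioms (B) and (C) and the freeness in (A) are immediate. By Lemma 2, $\pi$ maps $\operatorname{Mor}_{\mathcal L}(P,Q)$ onto $\operatorname{Hom}_{\mathcal F}(P,Q)$. Suppose that $x=gm$ and $x'=g'm'$ induce the same map on $P$. If $P$ is large, then $x^{-1}x'\in C_G(P)=Z(P)$ by Lemma 1(3). If $P$ is small, then $g^{-1}g'\in N_G(P)\le M_P$, so $x^{-1}x'\in C_{M_P}(P)=Z(P)$. This proves (A).

A connected space with $H^1(-;\mathbb F_p)=0$ has simply connected $p$-completion [BK, VII.3.2]. So let $\kappa$ be a $1$-cocycle on the nerve, that is, a function $\operatorname{Mor}(\mathcal L)\to\mathbb F_p$ that is additive under composition. After subtracting a coboundary, $\kappa$ vanishes on the inclusions $1\colon P\to S$. It then vanishes on all inclusions, and takes the same value on a morphism as on its restrictions.

On $\operatorname{Aut}_{\mathcal L}(S)=SD$, the function $\kappa$ is a homomorphism. It kills the divisible group $T$ and the $p'$-group $D$. It kills $s$ because $\delta^{-1}s\delta=s^\lambda$ and $\lambda\ne1$. So it vanishes on $SD$.

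The groups $\operatorname{Aut}_{\mathcal L}(T)=G$ and $\operatorname{Aut}_{\mathcal L}(V)=M$ contain $S$ and $S_2$, respectively, with index prime to $p$. So $\kappa$ vanishes on them too. By Lemma 1(3), every morphism of $\mathcal L$ is a composite of restrictions of elements of these three automorphism groups. Hence $\kappa=0$. ∎

## 6. The three examples

**The case $p\ge5$.** Since $N_{\Sigma_p}(U)=U\langle\phi\rangle$, the group
$$\widetilde W=\Sigma_p\times\langle\psi\rangle$$
is admissible, with $D=\Delta$ and $\Gamma=GL(V)$. The permutation $\phi$ is a $(p-1)$-cycle, hence odd. So
$$W_0=\{\sigma\psi^j:\operatorname{sgn}\sigma=(-1)^j\}=A_p\rtimes\langle\delta\rangle$$
is an admissible subgroup of index $2$, with $D=\langle\phi^2,\delta\rangle$ and $\Gamma=SL(V)\rtimes\langle\phi^2\rangle$. Since $A_p$ is simple, the normal closure of $\{s,\delta\}$ in either group is $W_0$.

**The case $p=3$.** By Hensel's lemma, there is $b\in\mathbb Z_3$ with $3b^2+4b+2=0$. Put $a=-1-2b$. In the basis $e_1-e_2,\ e_2-e_3$, consider
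$$s=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad \tau=(1\,3)=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad q=\begin{pmatrix}a&b\\-b&-a\end{pmatrix},$$
and let $W_0=\langle s,\tau,q\rangle$.

We have $\det q=1$, $\operatorname{tr}q=0$ and $\operatorname{tr}(sq)=-1$. Hence $q^2=-1$ and $s^3=(sq)^3=1$, so $\langle s,q\rangle/\{\pm1\}$ is a quotient of $A_4$. Since $\tau$ inverts both $s$ and $q$, we get $|W_0|\le48$.

Modulo $3$, the elements $s$ and $q$ have orders $3$ and $4$. They therefore generate $SL_2(\mathbb F_3)$, which has no subgroup of order $12$. Also $\det\tau=-1$. So reduction modulo $3$ is an isomorphism $W_0\cong GL_2(\mathbb F_3)$.

It follows that $N_{W_0}(U)$ has order $12$, and so equals $\Sigma_3\times\{\pm1\}=U\Delta$. Thus $W_0$ is admissible, with $D=\Delta$ and $\Gamma=GL(V)$. The normal closure of $s$ is $SL_2(\mathbb F_3)$, and $\delta=-\phi$ has determinant $-1$ on $T$. So the normal closure of $\{s,\delta\}$ is $W_0$.

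**Proof of the Theorem, except (a).** Put $\mathcal F=\mathcal F(W_0)$ and $\widetilde{\mathcal F}=\mathcal F(\widetilde W)$. Propositions 3 and 5 give the $p$-local compact groups and prove (c). Formula $(*)$ gives the table. Proposition 4 and the normal closures just computed give (b). ∎

## 7. Proof of (a)

Let $\mathcal E=\mathcal F(W)$ be one of the three systems. We show that it is not the fusion system of a compact Lie group or of a $p$-compact group. This also excludes an equivalence of $p$-completed classifying spaces, since these determine the fusion systems [BLO07, Theorems 7.4, 9.10 and 10.7].

### Compact Lie groups

Suppose $\mathcal E$ is the fusion system of a compact Lie group, connected or not. Then $T$ is the $p$-power torsion subgroup of a maximal torus [BLO07, Proposition 9.3]. An element that normalizes $T$ also normalizes its closure, which is that torus. Hence $W$ is conjugate in $GL_{p-1}(\mathbb Z_p)$ to a subgroup of $GL_{p-1}(\mathbb Z)$.

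For $p=3$ this is impossible, since $GL_2(\mathbb F_3)$ has an element of order $8$ and $GL_2(\mathbb Z)$ has none. For $p\ge5$ it is impossible because $W$ contains $\sigma\psi$ for a transposition $\sigma$, and the trace $(p-3)\mu$ of this element is not in $\mathbb Z$.

### $p$-compact groups

Suppose $\mathcal E$ is the fusion system of a $p$-compact group $X$, with Sylow map $f\colon BS\to BX$. By definition, $\operatorname{Hom}_{\mathcal E}(P,S)$ consists of the homomorphisms $\alpha$ with $f\circ B\alpha\simeq f|_{BP}$. All homotopies here are unbased. We use three standard facts, in which $A$ is any finite $p$-group.

1. Every map $BA\to BX$ is homotopic to $f\circ B\rho$ for some homomorphism $\rho\colon A\to S$ [BLO07, Proposition 10.1, Theorems 6.3(a) and 10.7].
2. Every component of $\operatorname{Map}(BA,BX)$ is the classifying space of a $p$-compact group [DW, §§5–6]. In particular, its fundamental group is a finite $p$-group, and its universal cover classifies a connected $p$-compact group.
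3. If $Y$ is a connected $p$-compact group, every map $B\mathbb Z/p\to BY$ extends up to homotopy over $B\mathbb Z/p^2$ [DW, Proposition 5.6].

Since $V=Z\times\langle s\rangle$, the map $f|_{BV}$ has an adjoint
$$h\colon B\langle s\rangle\longrightarrow \mathcal M:=\operatorname{Map}(BZ,BX)_{f|_{BZ}} .$$
Let $u=h_*(s)\in\pi_1(\mathcal M)$, so that $u^p=1$.

Some $\mathcal E$-automorphism of $V$ fixes $\zeta$ and sends $s$ to $s^n$ with $n\not\equiv1\pmod p$: take $\phi$ if $p=3$, and $\phi^2$ if $p\ge5$. Taking adjoints, we see that $h$ is homotopic to its composite with the map induced by $s\mapsto s^n$. So $u$ is conjugate to $u^n$ in $\pi_1(\mathcal M)$. In a finite $p$-group, an element that normalizes a subgroup of order $p$ centralizes it. Hence $u=u^n$, and so $u=1$.

Thus $h$ lifts to the universal cover of $\mathcal M$. By facts 2 and 3, it extends over $BC$, where $C$ is a cyclic group of order $p^2$ containing $\langle s\rangle$. The adjoint $B(Z\times C)\to BX$ extends $f|_{BV}$ up to homotopy. By fact 1, we obtain a homomorphism
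$$\rho\colon Z\times C\to S\qquad\text{with}\qquad \rho|_V\in\operatorname{Hom}_{\mathcal E}(V,S).$$

By Lemma 2, $\rho(V)$ is an $S$-conjugate of $V$, so it is its own centralizer in $S$. The image of $\rho$ is abelian, so it equals $\rho(V)$ and has exponent $p$. Since $s$ is a $p$-th power in $C$, this forces $\rho(s)=1$. That contradicts the injectivity of $\rho|_V$, and completes the proof of the Theorem. ∎
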